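# Cutting a Zoll manifold along one hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martins' classification theorem states that an $m$-manifold with an unoriented transitive family of closed embedded hypersurfaces is diffeomorphic to $S^m$ or $\mathbb{RP}^m$. We give a short proof, using one explicit Morse function, that cutting along a member of the family leaves one or two smooth balls. The manifold is then $\Theta\#\Theta$ or $\mathbb{RP}^m\#\Theta$ for a twisted sphere $\Theta$. This gives the full theorem for $m\le 6$ and $m=12,56,61$. In every dimension it gives a homeomorphism that is a diffeomorphism off one point. We do not remove $\Theta$ in general. We show that the original proof has a gap at this step: the data it uses also exist on exotic spheres.

## 1. Results

Let $M$ be a connected smooth manifold without boundary, of dimension $m=n+1\ge2$. It is not assumed compact. Let $G(M)$ be its bundle of tangent hyperplanes. The *lift* of a hypersurface $\Sigma$ is $\{T_x\Sigma:x\in\Sigma\}\subset G(M)$.

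A *transitive family* is a collection of closed connected embedded hypersurfaces whose lifts form a locally trivial foliation of $G(M)$. Local triviality means that the lift of each member $\Sigma$ has a neighbourhood $\Sigma\times\mathbb R^m$ in which it is $\Sigma\times\{0\}$ and every $\Sigma\times\{a\}$ is the lift of a member.

Thus each hyperplane is tangent to exactly one member, which depends smoothly on the hyperplane. The members form an $m$-manifold $P$. These are the unoriented transitive families of closed embedded hypersurfaces of [Ma, Definition 2.1]. They include all Zoll families of minimal hypersurfaces.

### Previous results

The main theorem of Martins [Ma] is the following statement.

> **Theorem A.** If $M$ has a transitive family, then either $M$ is diffeomorphic to $S^m$ and the members to $S^n$, or $M$ is diffeomorphic to $\mathbb{RP}^m$ and the members to $\mathbb{RP}^n$.

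For $m=3$ it answers a conjecture of Ambrozio, Marques and Neves. For $m=2$ Martins deduces it from LeBrun and Mason [LM]. Lange [La, Theorem 6.1] independently found a shorter argument that gives the classification up to homeomorphism for all $m\ge2$.

### What is proved here

Write $\cong$ for "diffeomorphic" and $B^m$ for the closed unit ball. A *twisted sphere* is an oriented manifold made from two copies of $B^m$ glued by a diffeomorphism of their boundaries.

**Theorem 1.** *Let $\Sigma$ be a member of a transitive family on $M$. Then there is a twisted sphere $\Theta$ such that one of the following holds.*

1. *$\Sigma$ is two-sided, $\Sigma\cong S^n$, and $M$ cut open along $\Sigma$ is two copies of $B^m$. Moreover $M\cong\Theta\#\Theta$.*
2. *$\Sigma$ is one-sided, $\Sigma\cong\mathbb{RP}^n$, and $M$ cut open along $\Sigma$ is one copy of $B^m$. Moreover $M\cong\mathbb{RP}^m\#\Theta$.*

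**Corollary 2.** *In every dimension there is a homeomorphism from $M$ to $S^m$ or $\mathbb{RP}^m$, respectively, that is a diffeomorphism off one point. Theorem A holds for $2\le m\le6$ and for $m=12,56,61$. Its two-sided case also holds for $m=8,14,16$.*

**This falls short of Theorem A in the remaining cases.** Section 4 shows that the proof in [Ma] does not settle them either.

### What is new

The simplification is to follow the product of two defining functions on one double cover. This replaces the corner smoothing of [Ma]. It also removes the separate arguments for separation, for one-sided members and for dimension two.

Theorem 1 needs only isotopy extension, Ehresmann's theorem and elementary Morse theory. It uses no Poincaré conjecture, Schoenflies theorem or $h$-cobordism theorem. Unlike a homeomorphism classification, it retains smooth information, which is why Corollary 2 includes dimension four. The example in Section 4 is also new in this context.

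Three ideas are borrowed, and all are proved below.

- The covering map in Step 1 is classical in the theory of double fibrations and Legendre foliations; see [Qu], [Pa], [Ma, Proposition 2.7] and [La, §2].
- The half-turn in Step 2 is used by both Martins and Lange.
- Following the region between two members during the half-turn is Martins' idea.

## 2. The cut manifold is a union of balls

Fix a member $\Sigma$, and let $D$ be $M$ cut open along $\Sigma$. Its boundary $S$ is the double cover of $\Sigma$ given by the two local sides. Let $\iota$ be the involution of $S$ that exchanges the sides.

Glue two copies of $D$ by $\iota$. The result is a double cover
$$N=D\cup_\iota D\longrightarrow M,$$
possibly disconnected, in which the preimage of $\Sigma$ is $S$. We identify $D$ with the first copy. A tubular neighbourhood of $\Sigma$ lifts to $S\times\mathbb R\subset N$, with coordinates $(y,s)$. There $D$ is given by $s\ge0$, and the deck transformation is $(y,s)\mapsto(\iota y,-s)$.

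**Proposition 3.** *For some $k\geq1$ there is a $k$-sheeted smooth covering $\psi:S\to S^n$ with $\psi\circ\iota=-\psi$, and $D$ is a disjoint union of $k$ copies of $B^m$.*

### Step 1. The covering

By local triviality, the members near $\Sigma$ are indexed by small $a\in\mathbb R^m$. Their preimages in $N$ are graphs $s=u(y,a)$, where
$$u(y,0)=0,\qquad u(\iota y,a)=-u(y,a).$$
The tangent hyperplanes of such a graph have coordinates $(y,u,d_yu)$. Local triviality says that $(y,a)\mapsto(y,u,d_yu)$ is a local diffeomorphism. This map preserves $y$, so its derivative in $a$ is an isomorphism $\mathbb R^m\to\mathbb R\oplus T_y^*S$.

Put $\phi(y)=\nabla_a u(y,0)\in\mathbb R^m$. At $a=0$, the transpose of that isomorphism is
$$\mathbb R\oplus T_yS\to\mathbb R^m,\qquad (c,v)\mapsto c\,\phi(y)+d\phi_y(v).$$
Hence $\phi$ never vanishes, and $\psi=\phi/|\phi|:S\to S^n$ is a local diffeomorphism. Since $S$ is compact, $\psi$ is a covering with some finite number $k$ of sheets. It satisfies $\psi\circ\iota=-\psi$.

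Replacing the coordinate $s$ by $s/|\phi(y)|$, we may assume that $\phi=\psi$.

### Step 2. A half-turn

Choose $p\in\Sigma$ and independent covectors $\alpha,\beta\in T_p^*M$ with $\ker\alpha=T_p\Sigma$. For $0\le t\le\pi$, let $\Sigma_t$ be the member tangent at $p$ to
$$\ker(\alpha\cos t+\beta\sin t),$$
and let $S_t\subset N$ be its preimage. Then $S_0=S_\pi=S$. For $0<t<\pi$ we have $\Sigma_t\neq\Sigma$. Distinct members are never tangent, so
$$S_t\text{ is nowhere tangent to }S\qquad(0<t<\pi).\tag{1}$$

For small $t$, the hypersurface $S_t$ is the graph of $u_t=u(\cdot,a(t))$. Here $a'(0)\ne0$, because the tangent hyperplane at $p$ turns with nonzero speed. As $t\to0$,
$$u_t/t\longrightarrow\langle\psi,a'(0)\rangle\quad\text{in }C^2(S).$$
The limit is a height function on $S^n$, pulled back by $\psi$. Fix a small $\delta>0$ such that $|u_t|<\frac12$ for $0\le t\le\delta$ and $w=u_\delta$ has the same pattern of critical points as the limit:

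> $(*)$ The critical points of $w$ are $k$ nondegenerate maxima, at which $w>0$, and $k$ nondegenerate minima, at which $w<0$.

### Step 3. Defining functions

Choose a smooth $f:N\to\mathbb R$ with $D=\{f\ge0\}$, such that $f=s$ on $S\times[-1,1]$ and $|f|\ge1$ elsewhere. Let $\chi:\mathbb R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$.

By isotopy extension, there are diffeomorphisms $h_t$ of $N$, smooth in $t\in[\delta,\pi]$, with $h_\delta=\mathrm{id}$ and $h_t(S_\delta)=S_t$. Define
$$f_t=\begin{cases}f-\chi(s)\,u_t(y),&0\le t\le\delta,\\[2pt] f_\delta\circ h_t^{-1},&\delta\le t\le\pi.\end{cases}$$
Each $f_t$ has zero set $S_t$, and $df_t\neq0$ along $S_t$.

At either point over $p$, we have $df_t=c(t)(\alpha\cos t+\beta\sin t)$ with $c$ continuous and nowhere zero. So $df_\pi$ is a negative multiple of $df$ at these two points.

The functions $f_\pi$ and $f$ have the same regular zero set, so $f_\pi/f$ extends to a smooth nowhere zero function on $N$. Every component of $N$ contains a point over $p$, so this function is negative everywhere. Thus
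$$f_\pi=-\lambda^2f\qquad\text{for a smooth function }\lambda>0.\tag{2}$$

By (2) and the intermediate value theorem, every point of $N$ lies on some $S_t$. Hence $N$ is compact.

### Step 4. The product function

For $\delta\le t\le\pi$ and $\varepsilon>0$, put
$$L_t=\{f>0>f_t\},\qquad q_t=-f\,f_t,\qquad C_t=\{x\in L_t:q_t(x)\ge\varepsilon\}.$$

**Claim.** *Every sufficiently small $\varepsilon>0$ is a regular value of $q_t|_{L_t}$ for all $t\in[\delta,\pi]$.*

At a critical point of $q_t$ in $L_t$,
$$(1-c)\,df=c\,df_t,\qquad\text{where }c=\frac{f}{f-f_t}\in(0,1).$$
Suppose that $q_t\to0$ along a sequence of such points. Pass to a limit $(x,t,c)\in N\times[\delta,\pi]\times[0,1]$. At $x$ we have $ff_t=0$ and $(1-c)\,df=c\,df_t$. There are three cases.

- If only $f$ vanishes at $x$, then $c=0$. So $df=0$ at a point of $S$, which is impossible.
- If only $f_t$ vanishes, then $c=1$. So $df_t=0$ at a point of $S_t$, which is impossible.
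- If both vanish, then both differentials are nonzero, so $df_t$ is a positive multiple of $df$. This contradicts (1) if $t<\pi$, and (2) if $t=\pi$.

This proves the claim.

The set $\{(x,t):x\in C_t\}$ is compact, since it is given by $f\ge0$ and $q_t\ge\varepsilon$. By the claim, its projection to $[\delta,\pi]$ remains a submersion when restricted to $\{q_t=\varepsilon\}$. Ehresmann's theorem for fibres with boundary gives
$$C_\delta\cong C_\pi.$$

It remains to identify these two manifolds when $\varepsilon$ is small.

By (2), $C_\pi=\{\lambda f\ge\sqrt\varepsilon\}$. This is $D$ with a collar removed, so $C_\pi\cong D$.

At $t=\delta$ we have
$$L_\delta=\{(y,s):0<s<w(y)\},\qquad q_\delta(y,s)=s\,\bigl(w(y)-s\bigr).$$
The critical points of $q_\delta$ in $L_\delta$ are given by $dw=0$ and $s=w/2>0$. By $(*)$ there are exactly $k$ of them. At each one the Hessian is $(s\operatorname{Hess}w)\oplus(-2)$, which is negative definite.

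Take $\varepsilon$ below the $k$ critical values. Then $-q_\delta$ builds $C_\delta$ from $k$ handles of index zero and no others [Mi, §§2–3]. So $C_\delta$ is a disjoint union of $k$ balls, and so is $D$. ∎

## 3. Gluing back

**Proof of Theorem 1.** By Proposition 3, $S=\partial D$ has $k$ components. The covering $\psi$ has $k$ sheets, so it is a diffeomorphism on each component. Since $S$ double covers the connected manifold $\Sigma$, we have $k=1$ or $k=2$.

*Suppose $k=1$.* Then $\Sigma$ is one-sided, and $\psi$ conjugates $\iota$ to the antipodal map. Hence $\Sigma\cong\mathbb{RP}^n$. The map $\psi$ also identifies the tubular neighbourhood $(S\times[-1,1])/\iota$ with $(S^n\times[-1,1])/\pm1$, which is $\mathbb{RP}^m$ minus a round open ball. The rest of $M$ is $D$ minus a collar. Therefore
$$M\cong\mathbb{RP}^m\#\Theta,\qquad\Theta=D\cup_\psi B^m.$$

*Suppose $k=2$.* Then $\Sigma$ is two-sided and divides $M$ into two balls $D_+$ and $D_-$. A coorientation of $\Sigma$ selects a component of $S$, and so gives a diffeomorphism $\psi_0:\Sigma\to S^n$. Orient $M$, and give the twisted spheres
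$$\Theta_\pm=D_\pm\cup_{\psi_0}B^m$$
the orientations inherited from $M$. Then $M\cong\Theta_+\#\Theta_-$. We show that $\Theta_+\cong\Theta_-$ as oriented manifolds.

In Step 1, $\phi(y)$ is the linear functional on $T_\Sigma P$ that assigns to a variation its normal velocity at $y$. The point $\psi_0(y)$ is the ray of this functional, written in a basis of $T_\Sigma P$. Transport the coorientation and the basis along the half-turn. This gives a smooth family of diffeomorphisms $\psi_t:\Sigma_t\to S^n$.

The map $\psi_\pi\psi_0^{-1}$ has the form $v\mapsto Av/|Av|$ with $A\in GL_m(\mathbb R)$. It is isotopic to an orthogonal map, so it extends to a diffeomorphism of $B^m$.

Let $H_t$ be an isotopy of $M$ with $H_0=\mathrm{id}$ and $H_t(\Sigma)=\Sigma_t$. The half-turn reverses the coorientation, so $H_\pi(D_+)=D_-$. Also $\psi_t\circ H_t|_\Sigma$ is an isotopy from $\psi_0$ to $\psi_\pi\circ H_\pi|_\Sigma$. Therefore
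$$\Theta_+\;\cong\;D_+\cup_{\psi_\pi H_\pi}B^m\;\cong\;D_-\cup_{\psi_\pi}B^m\;\cong\;\Theta_-.$$
Each of these diffeomorphisms preserves the orientation inherited from $M$. ∎

**Proof of Corollary 2.** In both cases $M$ is obtained from the standard model by removing one ball and gluing it back by a diffeomorphism of $S^n$. The radial extension of that diffeomorphism gives a homeomorphism from $M$ to the model. It is a diffeomorphism away from the centre of the ball.

The other assertions follow from Theorem 1 and these known facts about the group $\Gamma_m$ of twisted $m$-spheres under connected sum.

- $\Gamma_m=0$ for $m\le3$ [Sm1] and for $m=4$ [Ce1].
- For $m\ge5$, $\Gamma_m$ is the Kervaire–Milnor group of homotopy spheres [Sm2].
- That group is trivial for $m=5,6,12$ [KM] and for $m=56,61$ [WX]. It has order two for $m=8,14,16$ [KM]. ∎

## 4. A half-turn cannot remove the twisted sphere

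### The gap in the original proof

Let $j$ be the reflection of $S^n$ in its last coordinate. In this subsection, step numbers refer to the proof of [Ma, Theorem 2.10], where the half-turn is parametrised by $[0,1]$.

Step 2 of that proof shows that the gluing map of the two balls is isotopic to $j$ in the coordinate $\psi_0$. This yields the standard sphere if $\psi_0$ extends over a ball bounded by $\Sigma$. Without that extension it yields $\Theta\#\Theta$, as above. The one-sided case [Ma, Theorem 2.11] uses the same extension.

Steps 3 and 4 are meant to construct the extension. They use two paths of parametrisations, $\psi_t$ and $\varphi_t$, with $\varphi_1=j\circ\psi_1$. Step 3 replaces these paths by $\Psi_t^{-1}\circ\psi_t$ and $\Phi_t^{-1}\circ\varphi_t$, for two separately chosen isotopies $\Psi_t$ and $\Phi_t$ of $S^n$. Step 4 then uses the identity $\varphi_1=j\circ\psi_1$ for the modified maps. The identity need not survive the modification.

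That proof uses the family only through one half-turn and the parametrisations $\psi_t$ along it. The following example shows that the properties of these data used there do not imply the conclusion.

### The example

**Proposition 4.** *Let $m=n+1\ge7$, let $\Theta$ be any twisted $m$-sphere, and put $X=\Theta\#\Theta$. There are a submanifold $K\cong S^{n-1}$ of $X$, a smooth family of hypersurfaces $\Sigma_t=\Sigma_{t+\pi}$, and a smooth family of diffeomorphisms $\psi_t:\Sigma_t\to S^n$, for $t\in\mathbb R$, with the following properties.*

1. *Any two distinct $\Sigma_t$ meet exactly in $K$, and transversally.*
2. *The normal velocity of $\Sigma_t$ vanishes exactly on $K$, and transversally.*
3. *$\psi_t(K)$ is the equator fixed by $j$, and $\psi_{t+\pi}=j\circ\psi_t$.*
4. *Near some point $p\in K$, all these data agree with those of a rotating equator in the round sphere.*

*Proof.* We use a standard consequence of Cerf's pseudoisotopy theorem [Ce2], the surjectivity of the first Gromoll map (see [CS]). It says that for $m\ge7$, every twisted $m$-sphere has a gluing diffeomorphism of $S^n=\mathbb R^n\cup\{\infty\}$ that is compactly supported in $\mathbb R^{n-1}\times(0,\pi)$ and has the form
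$$(y,t)\mapsto(g_t(y),t).$$

Choose such a diffeomorphism for $\Theta$. Regard the $g_t$ as diffeomorphisms of $S^{n-1}$ supported in one fixed disc. Extend them to all $t$ by $g_{t+\pi}=g_t$. Extend each $g_t$ to $\mathbb R^n\setminus\{0\}$, homogeneously of degree one.

Cover the unit sphere $S^m\subset\mathbb R^n\times\mathbb C$, with coordinates $(x,z)$, by $U=\{x\ne0\}$ and $V=\{z\ne0\}$. Form a manifold $X$ by gluing $U$ to $V$ along $U\cap V$ with the map
$$\gamma(x,re^{it})=(g_t(x),re^{it}).$$

Equivalently, cut $S^m$ along $\{|x|=|z|\}\cong S^{n-1}\times S^1$ and reglue by $\gamma$. On this hypersurface $\gamma$ is supported in two disjoint $n$-discs, one with $0<t<\pi$ and one with $\pi<t<2\pi$. Regluing by a diffeomorphism supported in a disc forms the connected sum with the twisted sphere it defines.

The rotation $z\mapsto-z$ exchanges the two discs and commutes with $\gamma$. It preserves the orientation of $S^m$ and both sides of the cut. So the two summands agree as oriented manifolds, and $X\cong\Theta\#\Theta$.

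Since $\gamma$ preserves $z$, the function $z$ is well defined and smooth on $X$. Put
$$K=\{z=0\},\qquad\Sigma_t=\{z\in\mathbb R\,e^{it}\}.$$
For real $r$, define
$$\psi_t(x,re^{it})=\begin{cases}(g_t(x),r)&\text{on }U,\\ (x,r)&\text{on }V.\end{cases}$$
The two formulas agree under $\gamma$ for both signs of $r$, because $g_{t+\pi}=g_t$. They therefore define a diffeomorphism $\Sigma_t\to S^n$.

Properties 1–3 are read off from the formulas in $U$ and $V$. Property 4 holds at any $p\in K$ outside the closed disc supporting the $g_t$. ∎

Take $m=7$, and let $\Theta$ generate $\Gamma_7\cong\mathbb Z/28$ [KM]. Then $X$ is an exotic sphere carrying the data from which Steps 2–4 of [Ma] conclude that the manifold is standard. More generally, Proposition 4 shows that $\Theta\#\Theta$ is the strongest conclusion about $M$ that these data allow in the two-sided case.

Proposition 4 is not a counterexample to Theorem A, since we do not know whether such a loop of hypersurfaces on an exotic sphere extends to a transitive family. To our knowledge, Theorem A remains open already for $m=7$.

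## References

- **[Ce1]** J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois $(\Gamma_4=0)$*, Lecture Notes in Math. 53, Springer, 1968.
- **[Ce2]** J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS 39 (1970), 5–173.
- **[CS]** D. Crowley and T. Schick, *The Gromoll filtration, KO-characteristic classes and metrics of positive scalar curvature*, Geom. Topol. 17 (2013), 1773–1789.
- **[KM]** M. Kervaire and J. Milnor, *Groups of homotopy spheres: I*, Ann. of Math. 77 (1963), 504–537.
- **[La]** C. Lange, *Rigidity and deformations of Besse families of minimal hypersurfaces*, arXiv:2610.33261.
- **[LM]** C. LeBrun and L. J. Mason, *Zoll manifolds and complex surfaces*, J. Differential Geom. 61 (2002), 453–535.
- **[Ma]** G. Martins, *Topological and spectral rigidity of hypersurface Zoll manifolds*, arXiv:2609.20689.
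- **[Mi]** J. Milnor, *Morse Theory*, Ann. of Math. Studies 51, Princeton University Press, 1963.
- **[Pa]** M.-Y. Pang, *The structure of Legendre foliations*, Trans. Amer. Math. Soc. 320 (1990), 417–455.
- **[Qu]** E. T. Quinto, *Topological restrictions on double fibrations and Radon transforms*, Proc. Amer. Math. Soc. 81 (1981), 570–574.
- **[Sm1]** S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959), 621–626.
- **[Sm2]** S. Smale, *On the structure of manifolds*, Amer. J. Math. 84 (1962), 387–399.
- **[WX]** G. Wang and Z. Xu, *The triviality of the 61-stem in the stable homotopy groups of spheres*, Ann. of Math. 186 (2017), 501–580.
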